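\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\rS}{\overline{\mathcal S}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Azumaya skein algebras and kernels of representations]{Azumaya reduced stated skein algebras and the kernels of their mapping class group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, at roots of unity of every order and in every characteristic, which marked surfaces without inner punctures have an Azumaya reduced stated skein algebra. We then give an unconditional and sharp criterion for a mapping class to act nontrivially in Korinman's representations, and show that no finite orbit of non-central representations yields a faithful representation of the mapping class group.
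\end{abstract}
\keywords{Stated skein algebras; Azumaya algebras; deep points; mapping class groups}
\maketitle

\section{Introduction}

Let $\bS=(\Sigma,\mathcal A)$ be a marked surface, that is, a compact oriented surface with a finite set $\mathcal A$ of disjoint intervals in its boundary, called \emph{boundary arcs}. Given a commutative ring $k$ and $A^{1/2}\in k^\times$, one has the stated skein algebra $\cS_A(\bS)$ of \cite{Le} and its quotient $\rS_A(\bS)$, the reduced stated skein algebra of \cite{CL}. Throughout, $\Sigma$ is connected, $m:=|\mathcal A|\geq1$, and there is no inner puncture: every boundary component contains a boundary arc. We leave aside the discs with $m\leq2$, whose reduced algebras are commutative.

Write $\bS_g^*$ for the surface $\Sigma_{g,1}$ of genus $g\geq1$ with one boundary component and one boundary arc. Korinman \cite[Theorem 1.1]{K} proved that $\rS_A(\bS_g^*)$ is Azumaya when $k=\C$ and $A$ has odd order, and used this to construct representations of the mapping class group. Our first result gives the exact range in which the Azumaya property holds. Let $\Phi_n$ be the $n$-th cyclotomic polynomial.

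\begin{Theorem}\label{thm1}
Let $k$ be a nonzero commutative ring in which $n\geq1$ is invertible, and suppose that $\Phi_n(A)=0$. Then $\rS_A(\bS)$ is Azumaya over its center if and only if $m$ is odd or $4\nmid n$.

If $m$ is even, $4\mid n$ and $k$ is an algebraically closed field, the dimensions of the simple modules are exactly $D$ and $D/2$, where $D$ is the PI-degree.
\end{Theorem}

For a field, the hypothesis says that $A$ has order $n$. Thus $\rS_A(\bS_g^*)$ is Azumaya at every root of unity and in every characteristic. On the other hand, the disc with four boundary arcs has simple modules of dimensions $8$ and $4$ at $A=\sqrt{-1}$. Theorem \ref{thm_field} identifies the Azumaya locus in the exceptional case. The closest earlier results are the following.
\begin{enumerate}
\item Karuo and Korinman \cite{KK} extended \cite[Theorem 1.1]{K} to all the surfaces above, for $k=\C$ and odd order, using \cite{MNTY}. These proofs rely on complex Poisson geometry. It is also shown in \cite{KK} that inner punctures destroy the Azumaya property in general.
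\item Huang, L\^e and Yakimov \cite{HLY} showed that the cluster tori of a root of unity quantum cluster algebra lie in its fully Azumaya locus.
\item Beyer and Muller \cite{BM} classified the \emph{deep points}, those lying in no cluster torus, for the commutative cluster algebras of unpunctured surfaces. Section \ref{sec_deep} adapts their triangle and pentagon arguments to modules over the skein algebra. This replaces Poisson geometry in our proof.
\end{enumerate}

Now let $k=\C$ and let $A^{1/2}$ have odd order $N\geq3$. To a subgroup $G\subset\Mod(\Sigma_{g,1})$ and a finite $G$-orbit $\cO\subset\operatorname{Hom}(\pi_1(\Sigma_{g,1}),\SL_2)$, Korinman attaches a projective representation $\pi\colon G\to\operatorname{PGL}(W(\cO))$. His second theorem \cite[Theorem 1.2]{K}, an analogue of a result of Costantino and Martelli \cite{CM}, gives $\pi(\phi)\neq\id$ under two hypotheses. The first is that some point of $\cO$ lifts to the shear coordinates of a triangulation; he points out that he knows no criterion for such lifts to exist. The second is that two non-isotopic curves $\alpha$ and $\phi(\alpha)$ meet every edge at most $N-1$ times.

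We remove the first hypothesis and weaken the second. A \emph{cut system} is a family of $2g$ disjoint arcs, with endpoints in $\partial\Sigma_{g,1}\setminus\mathcal A$, that cuts $\Sigma_{g,1}$ into a disc. Every triangulation in the sense of \cite{K} contains one.

\begin{Theorem}\label{thm2}
Let $\cO$ be any finite $G$-orbit and let $\phi\in G$. Let $\alpha$ be a simple closed curve, or a simple arc with endpoints on the boundary arc, that is not isotopic to $\phi(\alpha)$. If $\alpha$ and $\phi(\alpha)$ meet each arc of some cut system at most $N-1$ times, then $\pi(\phi)\neq\id$.

For every $g\geq2$ and every odd $N\geq3$, this becomes false if $N-1$ is replaced by $N$.
\end{Theorem}

A nontrivial mapping class moves some arc. It therefore acts nontrivially for all large odd $N$, with a bound independent of $G$ and $\cO$.

The motivation stated in \cite[Section 5.3]{K} was to find faithful representations. We rule this out for all but the most degenerate orbits. Call $\rho$ \emph{central} if it takes values in $\{\pm1\}$.

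\begin{Theorem}\label{thm3}
Let $\cO$ be a finite $G$-orbit and $\rho\in\cO$. The kernel of $\pi$ contains a non-abelian free group in each of the following cases:
\begin{enumerate}
\item $G$ has finite index in $\Mod(\Sigma_{g,1})$ and $\rho$ is not central;
\item $g\geq2$, $G$ contains the Torelli group, and $\rho$ has non-abelian image in $\operatorname{PSL}_2(\C)$.
\end{enumerate}
\end{Theorem}

We do not decide faithfulness in the remaining cases. For $g\geq3$, a faithful example among them would prove that the mapping class group, or the Torelli group, is linear.

\smallskip\noindent\textbf{Plan of the paper.}
Section \ref{sec_skein} collects the known results that we use. Section \ref{sec_geom} chooses a good system of arcs for each simple module, and Section \ref{sec_alg} deduces Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec_mcg}, which is independent of Sections \ref{sec_geom} and \ref{sec_alg}.

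\section{Reduced stated skein algebras}\label{sec_skein}

\subsection{Basic properties}\label{sec_basic}

We use the conventions of \cite[Section 2]{K}. The algebra $\cS_A(\bS)$ is spanned by framed tangles in $\Sigma\times(0,1)$ whose endpoints lie over $\mathcal A$ and carry states $\pm$. The product $xy$ places $x$ above $y$. Besides the Kauffman relations, we need the following facts \cite{Le,CL}.
\begin{itemize}
\item A strand passing near a boundary arc is a linear combination of the diagrams obtained by cutting it there and giving opposite states to the two new endpoints.
\item Changing the height order of the endpoints gives a linear combination of copies of the same diagram with various states. If all states are $+$, it multiplies the diagram by a power of $A$.
\item Both $\cS_A(\bS)$ and $\rS_A(\bS)$ are free over $k$ and compatible with change of ring. Pairwise non-isotopic, non-contractible simple curves and arcs, with states $+$, are linearly independent in $\cS_A(\bS)$.
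\end{itemize}

\subsection{Seeds and quantum tori}

Shrink each boundary arc to a point, called a \emph{vertex}. In Sections \ref{sec_skein}--\ref{sec_alg}, an \emph{arc} is an isotopy class of non-contractible simple arcs with endpoints at vertices. A \emph{seed} $\Delta$ is a maximal set of arcs with disjoint interiors. It contains the $m$ arcs lying along $\partial\Sigma$, called \emph{frozen}, and it cuts $\Sigma$ into triangles, each with three distinct sides. A non-frozen $e\in\Delta$ is a diagonal of a quadrilateral. Replacing $e$ by the other diagonal $e'$, its \emph{flip}, gives another seed.

Put $R=\rS_A(\bS)$ and let $x_e\in R$ be the arc $e$ with both states $+$. The orientation orders the ends of $\Delta$ at each vertex linearly. For two ends $i,j$, set $\omega(i,j)=1$ if $i<j$, $\omega(i,j)=-1$ if $j<i$, and $\omega(i,j)=0$ if they are equal or lie at different vertices. Let $\Lambda(e,f)$ be the sum of $\omega(i,j)$ over the ends $i$ of $e$ and $j$ of $f$. This defines a skew form on $\Z^\Delta$. We choose the direction of the orders so that
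\[x_ex_f=A^{\Lambda(e,f)}x_fx_e .\]
Let $\T_\Delta$ be the quantum torus generated by the $x_e^{\pm1}$, $e\in\Delta$, with these relations. We write $x^v$ for a monomial with exponent $v\in\Z^\Delta$.

By L\^e and Yu \cite[Theorem 5]{LY}, $R$ is Muller's skein algebra with the frozen arcs inverted. Over a field it is a domain \cite{CL}. The results of \cite[Sections 4, 6 and 7]{Mu} therefore give the following.

\begin{Theorem}[Muller, L\^e--Yu]\label{thm_muller}
Let $k$ be a field and $\Delta$ a seed.
\begin{enumerate}
\item The frozen arcs are invertible in $R$, and $R$ embeds in $\T_\Delta$ with $x_e\mapsto x_e$ for $e\in\Delta$.
\item Let $e\in\Delta$ be non-frozen. The sides of its quadrilateral can be labelled $a,b,c,d$ in cyclic order so that
\[x_{e'}x_e=\kappa\,x_ax_c+\kappa'\,x_bx_d\qquad(\kappa,\kappa'\in k^\times),\]
and so that $Y_e:=a-b+c-d$ satisfies $\Lambda(Y_e,f)=4\delta_{ef}$ for all $f\in\Delta$.
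\item Let $\Gamma\subset\Delta$ contain the frozen arcs. Every element of $R$, multiplied by a suitable monomial in the $x_f$ with $f\in\Gamma$, is a linear combination of crossingless diagrams with states $+$ that do not cross $\Gamma$.
\end{enumerate}
\end{Theorem}

From here to the end of Section \ref{sec_simple}, $k$ is an algebraically closed field and $A$ has order $n$. All simple modules are understood to be finite-dimensional. For a sublattice $L\subset\Z^\Delta$, put
\[L^\perp=\{v\in L:\Lambda(v,L)\subset n\Z\},\qquad D(L)=[L:L^\perp]^{1/2}.\]
The quantum torus spanned by the $x^v$, $v\in L$, is Azumaya of PI-degree $D(L)$, and its center is spanned by the $x^v$ with $v\in L^\perp$ \cite[Section 7]{DP}. This follows from the normal form of an integral skew form, in any characteristic.

By Theorem \ref{thm_muller}(1), $x_e^n$ is central in $R$ for every arc $e$, and $\T_\Delta$ is a central localization of $R$. Hence $D:=D(\Z^\Delta)$ is the PI-degree of $R$. It depends only on $\bS$ and $n$.

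\section{Geometric study}\label{sec_geom}

\subsection{Deep modules}\label{sec_deep}

Let $V$ be a simple $R$-module. As $x_e^n$ acts by a scalar, each $x_e$ is either invertible or nilpotent on $V$.

\begin{Definition}
An arc $e$ is \emph{null} if $x_e$ is nilpotent on $V$. The module $V$ is \emph{deep} if every seed contains a null arc. A \emph{matching} of a seed $\Delta$ is a set $B\subset\Delta$ of non-frozen arcs containing exactly one side of each triangle.
\end{Definition}

Frozen arcs are never null. A simple module that is not deep extends to some $\T_\Delta$, so it has dimension $D$.

\begin{Lemma}\label{lem_triangle}
If $a,b,c$ are the sides of a triangle of a seed, then $x_c\in Rx_a+Rx_b$. If $a$ and $b$ are null, so is $c$.
\end{Lemma}

\begin{proof}
We may assume that $a$ and $b$ are not frozen. At the corner opposite to $c$ their ends are consecutive; say the end of $a$ comes first. The first end at this vertex belongs to a frozen arc $d$. Lift the end of $b$ at this corner above everything, carry it over the preceding ends, and drag it along $d$ to the other end of $d$. Call the resulting tangle, with states $+$, $\tilde b$. Define $\tilde a$ in the same way. These tangles may have self-crossings.

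In the diagram of $\tilde b\,x_a$, every crossing has the dragged strand on top, and this strand begins by passing over the end of $a$ at our corner. Resolve that crossing. One smoothing joins $a$ to $b$, producing $c$ with a copy of $d$ above it. The other restores $b$, with $\tilde a$ above it. Reordering heights only produces powers of $A$, so
\[\tilde b\,x_a=\kappa\,x_dx_c+\kappa'\,\tilde a\,x_b\qquad(\kappa,\kappa'\in k^\times).\]
Since $x_d$ is invertible, the first assertion follows.

If $a$ and $b$ are null, then $\ker x_a\subset V$ is nonzero and stable under the nilpotent operator $x_b$. Some nonzero vector is thus killed by $x_a$ and $x_b$, hence by $x_c$.
\end{proof}

\begin{Proposition}\label{prop_deep}
If $V$ is deep, there is a seed whose null arcs form a matching $B$, and such that $e'$ is null for every $e\in B$.
\end{Proposition}

\begin{proof}
Choose a seed with the fewest null arcs. By minimality, the flip of each of its null arcs is null. By Lemma \ref{lem_triangle}, every triangle has $0$, $1$ or $3$ null sides.

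Suppose some triangle has three. A triangle with a frozen side does not, so by connectedness some null arc $e$ separates a triangle with three null sides from a triangle with one. After flipping $e$, each new triangle has exactly two null sides, which is impossible.

Suppose now that some triangle has no null side. Since $V$ is deep, we can choose it adjacent to a triangle with one null side. These two triangles and the triangle across the null side are distinct, and form a pentagon whose sides may be identified. Label its corners $1,5,2,3,4$ in cyclic order, so that the three triangles are $152$, $123$, $134$ and the null arc is $13$. Its flip $24$ is null, whereas $15$ and $25$ are not. Lemma \ref{lem_triangle}, applied to the triangles $135$ and $245$, shows that $35$ and $45$ are not null. Replacing $12,13$ by $35,45$ now contradicts minimality.

Thus every triangle has exactly one null side.
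\end{proof}

\subsection{Matchings}

\begin{Lemma}\label{lem_parity}
There is a seed with a matching if and only if $m$ is even.
\end{Lemma}

\begin{proof}
Counting sides shows that the number $t$ of triangles of a seed has the parity of $m$. A matching pairs the triangles, so it forces $m$ to be even. Conversely, glue the triangles of a seed along a spanning tree of the dual graph. This gives a polygon with $t+2$ sides. If $t$ is even, divide it into quadrilaterals and let $B$ consist of one diagonal in each.
\end{proof}

\begin{Lemma}\label{lem_lattice}
Let $B$ be a matching of $\Delta$ and put $L_0=\Z^{\Delta\setminus B}$.
\begin{enumerate}
\item For $e\in B$, there is $v\in e+L_0$ with $\Lambda(v,\cdot)\equiv0\pmod2$.
\item For $e,f\in B$, possibly equal, there is $v\in e+f+L_0$ with $\Lambda(v,\cdot)\equiv0\pmod4$.
\item There is $z\in L_0$ with $\Lambda(z,L_0)=0$ and $\Lambda(z,e)=2$ for all $e\in B$.
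\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\deg_p\colon\Z^\Delta\to\Z$ count the ends at the vertex $p$. From the definition of $\Lambda$,
\begin{equation}\label{eq_mod2}
\Lambda(v,w)\equiv\sum_p\deg_p(v)\deg_p(w)\pmod2 .
\end{equation}
For a triangle $t$, let $s_t$ be the sum of its sides and $n_p(t)$ its number of corners at $p$. Consider a corner, formed by consecutive ends $i<i'$, and an end $j$ at the same vertex. The number $\omega(i,j)+\omega(i',j)$ is $-1$ for $j=i$, is $1$ for $j=i'$, and is $\pm2$ otherwise. Each side of $t$ occurs once in the role of $i$ and once in the role of $i'$, and $-1+1\equiv2+2\pmod4$. Hence
\begin{equation}\label{eq_mod4}
\Lambda(s_t,w)\equiv2\sum_pn_p(t)\deg_p(w)\pmod4 .
\end{equation}

For (1), take $v=s_t$ with $t$ a triangle containing $e$.

For (2), let $t'$ be a triangle containing $f$. The graph $\Delta\setminus B$ connects all vertices, because the endpoints of an arc of $B$ are joined by the other two sides of a triangle. Since $\sum_p(n_p(t)+n_p(t'))=6$ is even, there is $u\in L_0$ with $\deg_p(u)\equiv n_p(t)+n_p(t')\pmod2$ for all $p$. By \eqref{eq_mod2} and \eqref{eq_mod4}, we can take $v=s_t+s_{t'}+2u$.

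For (3), let $s_\partial$ be the sum of the frozen arcs. Their ends are the first and the last end at each vertex, and each frozen arc has one end of each kind. Thus $\Lambda(s_\partial,\cdot)=0$. The quadrilaterals of the arcs of $B$ tile $\Sigma$. A frozen arc occurs once among their sides, and every other arc of $\Delta\setminus B$ occurs twice. So $z=\frac12\big(s_\partial+\sum_{e\in B}Y_e\big)$ lies in $L_0$, and Theorem \ref{thm_muller}(2) gives its pairings.
\end{proof}

\section{Algebraic study}\label{sec_alg}

\subsection{Simple modules}\label{sec_simple}

Let $\ell$ be the order of $A^4$. Then $n\mid2\ell$ if $4\nmid n$, and $n=4\ell$ otherwise. Fix a seed $\Delta$ with a matching $B$ and put $r=|B|$. Let $\T_0$ be the quantum torus of $L_0=\Z^{\Delta\setminus B}$ and put $D_0=D(L_0)$.

For $e\in B$ we have $Y_e\in L_0$. By Theorem \ref{thm_muller}(2), any scalar multiple $y_e$ of $x^{Y_e}$ is central in $\T_0$, commutes with $x_f$ for $f\in\Delta\setminus\{e\}$, and satisfies $y_ex_e=A^4x_ey_e$. Choose the scalar so that the first of the following relations holds; the other two follow from it:
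\begin{equation}\label{eq_exchange}
x_{e'}x_e=u_e(1-y_e),\qquad x_ex_{e'}=u_e'(1-A^{-4}y_e),\qquad x_{e'}^\ell x_e^\ell=u_e''(1-y_e^\ell).
\end{equation}
Here $u_e,u_e',u_e''$ are nonzero multiples of monomials of $\T_0$.

\begin{Lemma}\label{lem_degree}
We have $D=\ell^rD_0$ if $4\nmid n$, and $D=2\ell^rD_0$ if $4\mid n$.
\end{Lemma}

\begin{proof}
Let $\T_1$ be the quantum torus of $L_0\oplus\ell\Z^B$. The $y_e$ are central in it. Take a simple $\T_\Delta$-module $U$, a simple $\T_1$-submodule $U_1\subset U$ and a simple $\T_0$-submodule $U_0\subset U_1$. The spaces $x^aU_1$, for $a\in\{0,\dots,\ell-1\}^B$, span $U$, and the $y_e$ have distinct joint eigenvalues on them. So $D=\ell^r\dim U_1$.

If $4\nmid n$, then $x^{\ell v}$ is central in $\T_\Delta$ for $v$ as in Lemma \ref{lem_lattice}(1). Thus $\T_1$ is generated by $\T_0$ and central elements, and $U_1=U_0$.

If $n=4\ell$, Lemma \ref{lem_lattice}(2) shows in the same way that every $x_e^\ell x_f^\ell$ with $e,f\in B$ preserves $U_0$. Hence $U_1=U_0+x_e^\ell U_0$ for any one $e\in B$. The monomial $x^z$ of Lemma \ref{lem_lattice}(3) is central in $\T_0$, and anticommutes with $x_e^\ell$ because $A^{2\ell}=-1\neq1$. It acts on the two summands by opposite nonzero scalars, so the sum is direct.
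\end{proof}

Let $R'\subset\T_\Delta$ be obtained from $R$ by inverting the central elements $x_f^n$, $f\in\Delta\setminus B$. For $a\in\Z^B$ put
\[X^a=\prod_{a_e>0}x_e^{a_e}\prod_{a_e<0}x_{e'}^{-a_e}.\]
Up to scalars, its factors commute with one another and with the monomials of $\T_0$. A crossingless diagram that does not cross $\Delta\setminus B$ consists of trivial components, copies of arcs of $\Delta\setminus B$, and copies of one diagonal in each quadrilateral. Theorem \ref{thm_muller}(3) thus gives
\begin{equation}\label{eq_grading}
R'=\bigoplus_{a\in\Z^B}X^a\,\T_0 .
\end{equation}
This is the algebra grading induced by the exponents of the $x_e$, $e\in B$, in $\T_\Delta$. The next two proofs are weight arguments of the kind familiar for generalized Weyl algebras.

\begin{Lemma}\label{lem_dim}
Let $V$ be a simple $R$-module for which $e$ and $e'$ are null for all $e\in B$, and no arc of $\Delta\setminus B$ is null. Then $\dim V=\ell^rD_0$.
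\end{Lemma}

\begin{proof}
The module $V$ extends to $R'$. The element $x_e^\ell$ commutes with every $y_f$. By \eqref{eq_exchange}, it therefore commutes up to scalars with all the generators of $R'$, namely the monomials of $\T_0$ and the $x_f,x_{f'}$ for $f\in B$. The same holds for $x_{e'}^\ell=u_e''(1-y_e^\ell)x_e^{-\ell}$, as $y_e^\ell$ is central. The kernels of these two nilpotent operators are nonzero submodules, so both act by zero.

Let $W\subset V$ be a simple $\T_0$-submodule, on which $y_e$ acts by $\lambda_e$. By \eqref{eq_grading}, $V$ is the sum of the $X^aW$ with $|a_e|<\ell$ for all $e$, and $y_e$ acts on $X^aW$ by $A^{4a_e}\lambda_e$. Thus $V$ is the direct sum of the joint eigenspaces $V_\nu$ of the $y_e$, indexed by the $\ell^r$ tuples with $\nu_e\in A^{4\Z}\lambda_e$. Moreover $V_\lambda=W$.

Let $\nu'$ be obtained from $\nu$ by multiplying $\nu_e$ by $A^4$. If $\nu_e\neq1$, then both composites of $x_e\colon V_\nu\to V_{\nu'}$ and $x_{e'}\colon V_{\nu'}\to V_\nu$ are invertible, by \eqref{eq_exchange}. This excludes at most one step in each cycle of $\ell$ values of $\nu_e$, which leaves the cycle connected. So all the $V_\nu$ have dimension $\dim W=D_0$.
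\end{proof}

\begin{Lemma}\label{lem_exist}
There is a nonzero $R$-module of dimension at most $\ell^rD_0$.
\end{Lemma}

\begin{proof}
The $Y_e$ are linearly independent, since $\Lambda(Y_e,f)=4\delta_{ef}$. So there is a simple $\T_0$-module $W$ on which every $y_e$ acts by $A^4$. The graded module $R'\otimes_{\T_0}W$ has degree zero part $W$. Consider the submodule generated by all $x_{e'}W$ and $x_e^\ell W$, $e\in B$. By \eqref{eq_grading}, its degree zero part is
\[\sum_{e\in B}\big(\T_0\,x_ex_{e'}W+\T_0\,x_{e'}^\ell x_e^\ell W\big),\]
which vanishes by \eqref{eq_exchange}. The quotient is therefore nonzero, and it is spanned by the $X^aW$ with $0\leq a_e<\ell$ for all $e$.
\end{proof}

\begin{Theorem}\label{thm_field}
Let $k$ be algebraically closed and let $A$ have order $n$. If $m$ is odd or $4\nmid n$, every simple $R$-module has dimension $D$. Otherwise, the deep simple modules have dimension $D/2$, the others have dimension $D$, and both kinds exist.
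\end{Theorem}

\begin{proof}
The simple modules that are not deep are the restrictions of simple modules over the tori $\T_\Delta$, and have dimension $D$. If $m$ is odd there are no others, by Proposition \ref{prop_deep} and Lemma \ref{lem_parity}. By Proposition \ref{prop_deep} and Lemmas \ref{lem_degree} and \ref{lem_dim}, a deep module has dimension $D$ if $4\nmid n$ and $D/2$ if $4\mid n$. Finally, if $m$ is even and $4\mid n$, Lemmas \ref{lem_parity} and \ref{lem_exist} give a nonzero module of dimension at most $D/2$. Its simple submodules are deep.
\end{proof}

\subsection{Arbitrary ground rings}

We use the Artin--Procesi theorem \cite{Ar,Pr}: if a ring satisfies all polynomial identities of $\operatorname{Mat}_D(\Z)$, and no nonzero quotient satisfies those of $\operatorname{Mat}_{D-1}(\Z)$, then it is Azumaya of rank $D^2$ over its center. We also use base change: if a $k$-algebra $R$ is Azumaya over its center $Z$, then $R\otimes_kk'$ is Azumaya with center $Z\otimes_kk'$ for every commutative $k$-algebra $k'$.

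\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $m$ is odd or $4\nmid n$. By base change we may take $k=\Z[1/n][t]/(\Phi_n(t^2))$ and $A^{1/2}=t$. This ring embeds in a product of copies of $\C$, and $R$ is free over it. So $R$ embeds in a product of complex quantum tori of PI-degree $D$, and satisfies the identities of $\operatorname{Mat}_D(\Z)$.

Suppose a nonzero quotient satisfied those of $\operatorname{Mat}_{D-1}(\Z)$. By Kaplansky's theorem, a simple quotient of it would be central simple of degree less than $D$. Over the algebraic closure $k'$ of its center, we would obtain a simple $R\otimes_kk'$-module of dimension less than $D$. As $A$ has order $n$ in $k'$, this contradicts Theorem \ref{thm_field}. Hence $R$ is Azumaya.

Conversely, suppose that $R$ is Azumaya, and let $k'$ be the algebraic closure of a residue field of $k$. Then $R\otimes_kk'$ is an Azumaya domain, so it has constant rank and its simple modules all have the same dimension. By Theorem \ref{thm_field}, $m$ is odd or $4\nmid n$. That theorem also gives the last assertion.
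\end{proof}

\section{Mapping class group representations}\label{sec_mcg}

\subsection{The representations}

Let $k=\C$, let $A^{1/2}$ have odd order $N\geq3$, and put $\cS=\cS_A(\bS_g^*)$. Let $H=\cO_q[\SL_2]$, with $q=A^2$, be the stated skein algebra of the bigon, with its usual generators $a,b,c,d$. Their $N$-th powers generate a central Hopf subalgebra $H_0\cong\C[\SL_2]$, over which $H$ is finite. Splitting off a bigon along the boundary arc defines a coaction $\Delta^L\colon\cS\to H\otimes\cS$. It is an algebra morphism and commutes with the action of mapping classes.

We use the following results of \cite{BW,KQ,K2,GJS}, which are reviewed in \cite[Sections 2--4]{K}. A \emph{generating system} is a family of $2g$ disjoint arcs, with endpoints on the boundary arc, that freely generates $\pi_1(\Sigma_{g,1})$.
\begin{enumerate}
\item[(F1)] The stated arcs $\alpha_{ij}$ of a generating system generate $\cS$. Their $N$-fold parallel copies $\alpha_{ij}^{(N)}$ generate its center $Z$, over which $\cS$ is finite.
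\item[(F2)] There is an identification $\operatorname{Specm}Z\cong\operatorname{Hom}(\pi_1(\Sigma_{g,1}),\SL_2)$. For a simple closed curve $\gamma$, the Chebyshev polynomial $T_N(\gamma)$ lies in $Z$ and takes the value $\pm\operatorname{tr}\rho(\gamma)$ at $\rho$.
\item[(F3)] We have $\Delta^L(Z)\subset H_0\otimes Z$, and the orbits of the resulting $\SL_2$-action are the conjugacy classes of representations.
\item[(F4)] The fiber $\cS_\rho=\cS/\m_\rho\cS$ is a matrix algebra when $\rho$ is in the \emph{big cell}, that is, when the upper left entry of its boundary holonomy is nonzero.
\end{enumerate}
The identification in (F2) involves a choice of signs, and mapping classes act on $\operatorname{Specm}Z$ by precomposition up to multiplication by a character with values in $\{\pm1\}$. Orbits are taken in $\operatorname{Specm}Z$. These signs do not affect our arguments.

For a finite $G$-orbit $\cO$, the construction in \cite[Section 5.2]{K} selects simple modules $V_\rho$, $\rho\in\cO$, whose annihilators $J_\rho\supset\m_\rho\cS$ are permuted by $G$. In the big cell $J_\rho=\m_\rho\cS$. Outside it, $V_\rho$ is a module over the reduced algebra. The operator $\pi(\phi)$ on $W(\cO)=\bigoplus_\rho V_\rho$ implements the action of $\phi$ on $\prod_\rho\cS/J_\rho$, which determines each of its blocks up to a scalar. Let $K_\cO\subset G$ be the kernel of the action on this product. However the scalars are normalized, we have
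\begin{equation}\label{eq_kernel}
[K_\cO,K_\cO]\subset\ker\pi\subset K_\cO,
\end{equation}
and $\ker\pi=K_\cO$ when $\cO$ is a single point.

\subsection{Detecting mapping classes}

Let $P\subset H$ be the span of the monomials of degree at most $N-1$ in $a,b,c,d$. It is a subcoalgebra. For $h\in\SL_2(\C)$, with maximal ideal $\m_h\subset H_0$, put $H_h=H/\m_hH$. This algebra is nonzero.

\begin{Lemma}\label{lem_P}
The map $P\to H_h$ is injective for every $h$.
\end{Lemma}

\begin{proof}
First let $h=1$. The algebra $H_1$ has the basis $a^ib^jc^l$ with $0\leq i,j,l<N$, and in it $a^N=1$ and $d=a^{-1}(1+q^{-1}bc)$. The space $P$ is spanned by the $a^ib^jc^l$ with $i\geq0$ and the $d^ib^jc^l$ with $i\geq1$, where $i+j+l<N$. The image of $d^ib^jc^l$ is a nonzero multiple of the basis element $a^{N-i}b^{i+j}c^{i+l}$, plus terms of lower degree in $b$. These leading monomials are distinct from one another and from the monomials of the first family, since their total degree exceeds $N$. This proves injectivity.

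For general $h$, let $I=P\cap\m_hH$ and take $x\in I$. Its coproduct $\sum x'\otimes x''\in P\otimes P$ vanishes in $H_1\otimes H_h$. By the first case, it lies in $P\otimes I$. Then $\epsilon(x)1=\sum S(x')x''$ lies in the proper ideal $\m_hH$, so $\epsilon$ vanishes on $I$. Consequently $x=\sum x'\epsilon(x'')=0$.
\end{proof}

Fix a cut system. Let $\mathcal F\subset\cS$ be the span of the crossingless stated diagrams that meet each of its arcs at most $N-1$ times.

\begin{Proposition}\label{prop_inject}
We have $\mathcal F\cap\m_\rho\cS=0$ for every $\rho\in\operatorname{Specm}Z$.
\end{Proposition}

\begin{proof}
Thicken the arcs of the cut system to $2g$ bigons. Their complement is a polygon containing the boundary arc, so $\bS_g^*$ is obtained by successively fusing the $4g$ boundary arcs of the bigons. The fusion theorem (\cite[Theorem 4.13]{CL}, in the form of \cite[Section 2.5]{K}) provides a linear isomorphism
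\[\Psi\colon H^{\otimes2g}\to\cS,\]
which extends the strands in the bigons through the polygon to the boundary arc. It identifies the product of $\cS$ with that of $H^{\otimes2g}$, twisted at each fusion by the co-$R$-matrix $\mathbf r$ applied to the coactions.

For $u\in H_0$ and $y\in H$ we have $\mathbf r(u\otimes y)=\mathbf r(y\otimes u)=\epsilon(u)\epsilon(y)$. Indeed, through $\mathbf r$ the generators $a,d$ act on comodules diagonally by powers of $A$, while $b,c$ act by multiples of Chevalley generators, whose $N$-th powers vanish on comodules. Hence $\Psi(uy)=\Psi(u)\Psi(y)$ for $u\in H_0^{\otimes2g}$. Up to scalars, $\Psi$ sends the $N$-th powers of the generators to the $\alpha_{ij}^{(N)}$ of the generating system dual to the cut system. By (F1), it identifies $H_0^{\otimes2g}$ with $Z$, and therefore induces a linear isomorphism
\[H_{h_1}\otimes\dots\otimes H_{h_{2g}}\cong\cS_\rho\]
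for suitable $h_i$. By Lemma \ref{lem_P}, $\Psi(P^{\otimes2g})$ injects into $\cS_\rho$.

It remains to see that $\mathcal F\subset\Psi(P^{\otimes2g})$. Push the strands of a diagram inside the polygon to the boundary arc, nearest first, and cut them there. Then reorder the heights. By Section \ref{sec_basic}, these operations leave the number of strands in each bigon unchanged.
\end{proof}

The next lemma lets us treat the orbits outside the big cell as well.

\begin{Lemma}\label{lem_comodule}
If a subcomodule $U\subset\cS$ annihilates a simple module $V$, then $U\subset\m_\rho\cS$ for some $\rho$.
\end{Lemma}

\begin{proof}
Let $\rho_0$ be the central character of $V$. Every element of $\SL_2(\C)$ is conjugate to a triangular matrix, so by (F3) some $\rho=h\cdot\rho_0$ lies in the big cell. Through $\Delta^L$, the nonzero space $H_h\otimes V$ is an $\cS$-module. It is killed by $\m_\rho$, and also by $U$ because $\Delta^L(U)\subset H\otimes U$. By (F4), its annihilator is exactly $\m_\rho\cS$.
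\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm2}]
The span $M$ of $\alpha$, with all possible states, is a subcomodule. So is $U=\{x-\phi(x):x\in M\}$, and $U\subset\mathcal F$ by hypothesis. Suppose $\pi(\phi)=\id$. By \eqref{eq_kernel}, $U$ annihilates each $V_\rho$. Lemma \ref{lem_comodule} and Proposition \ref{prop_inject} give $U=0$. Thus $\alpha$ and $\phi(\alpha)$, with states $+$, are equal in $\cS$. This contradicts the linear independence recalled in Section \ref{sec_basic}.
\end{proof}

\subsection{Kernels of the representations}

For a simple closed curve $\gamma$, let $\tau_\gamma$ be its Dehn twist. Let $\sigma_\gamma$ be the automorphism of $\cS$ that multiplies a diagram by $-1$ for each crossing with $\gamma$. It depends only on the class of $\gamma$ in $H_1(\Sigma_{g,1};\Z/2)$, and is multiplicative in this class.

\begin{Lemma}\label{lem_twist}
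Let $\lambda\neq\pm1$ and $s\geq1$, and let $I\subset\cS$ be the ideal generated by $T_N(\gamma)-\lambda-\lambda^{-1}$. On $\cS/I$, the twist $\tau_\gamma^{sN}$ acts as the identity if $\lambda^s=1$, and as $\sigma_\gamma$ if $\lambda^s=-1$.
\end{Lemma}

\begin{proof}
There is a generating system whose arcs cross $\gamma$ at most twice. By (F1), it suffices to check the claim on a stated arc $\beta$ of this system. The claim is clear if $\beta$ misses $\gamma$.

Suppose that $\beta$ crosses an annular neighborhood of $\gamma$ in two strands, placed at different heights. Let $\beta_{i,j}$ be obtained by twisting the upper strand $i$ times and the lower one $j$ times, so that $\tau_\gamma^j(\beta)=\beta_{j,j}$. Consider the linear map
\[\C[u^{\pm1},v^{\pm1}]\to\cS/I,\qquad u^iv^j\mapsto\beta_{i,j}.\]
By the Kauffman relation, left multiplication by $\gamma$ corresponds to multiplication by $A^{\pm1}u+A^{\mp1}u^{-1}$, and right multiplication to $A^{\mp1}v+A^{\pm1}v^{-1}$. Since $A^N=1$, the kernel contains the ideal generated by
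\[(u^N-\lambda)(u^N-\lambda^{-1})\qquad\text{and}\qquad(v^N-\lambda)(v^N-\lambda^{-1}).\]
As $\lambda\neq\lambda^{-1}$ and $\lambda^s=\lambda^{-s}$, both $u^{sN}$ and $v^{sN}$ are congruent to $\lambda^s$ modulo this ideal. So $\tau_\gamma^{sN}(\beta)\equiv\lambda^{2s}\beta=\beta$. For a single strand, the same argument in one variable gives $\tau_\gamma^{sN}(\beta)\equiv\lambda^s\beta$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm2}]
View $\Sigma_{g,1}$, $g\geq2$, as a disc with standard bands $a_1,b_1,\dots,a_g,b_g$. Their cocores form a cut system. For $i=1,2$, let $\gamma_i$ be the simple closed curve running once over $a_i$. Let $\beta$ be a simple closed curve running once over each of $b_1,b_2$, over no other band, and crossing each $\gamma_i$ once. A regular neighborhood of $\gamma_1\cup\gamma_2$ and a subarc of $\beta$ joining them is a pair of pants. Its third boundary curve $\gamma_3$ misses $\beta$ and is homologous to $\gamma_1+\gamma_2$ modulo $2$.

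Let $\rho$ send $a_1,a_2$ to the quaternions $\mathbf i,\mathbf j\in\operatorname{SU}(2)$ and the other generators to $1$. Each $\rho(\gamma_i)$ has trace zero, so $\m_\rho\cS$ contains the ideal $I$ generated by the three $T_N(\gamma_i)$. This ideal is stable under all the $\tau_{\gamma_i}$ and $\sigma_{\gamma_i}$. By Lemma \ref{lem_twist} with $\lambda=\sqrt{-1}$ and $s=2$, the class
\[\phi=(\tau_{\gamma_1}\tau_{\gamma_2}\tau_{\gamma_3})^{2N}\]
acts on $\cS/I$ as $\sigma_{\gamma_1}\sigma_{\gamma_2}\sigma_{\gamma_3}=\id$. Hence $\phi$ fixes $\rho$, and $\pi(\phi)=\id$ when $G$ is the stabilizer of $\rho$ and $\cO=\{\rho\}$. This $G$ has finite index, since $\rho$ has finite image.

Put $\alpha=(\tau_{\gamma_1}\tau_{\gamma_2})^{-N}(\beta)$, so that $\phi(\alpha)=(\tau_{\gamma_1}\tau_{\gamma_2})^{N}(\beta)$. Both curves run at most $N$ times over each band. They are not isotopic, since their integral homology classes differ even up to sign.
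\end{proof}

The last proof combines Lemma \ref{lem_twist} with the classical device of intersecting normal subgroups of a mapping class group; compare \cite{Long}.

\begin{proof}[Proof of Theorem \ref{thm3}]
The hypothesis on $\rho$ holds at every point of $\cO$. We first find, for each $\rho\in\cO$, a non-peripheral simple closed curve $\gamma$ such that $\rho(\gamma)\neq\pm1$ has finite order.

In case (1), let $\gamma$ be a standard generator with $\rho(\gamma)\neq\pm1$. Some power $\tau_\gamma^j$, $j\geq1$, fixes $\rho$. It multiplies the other generator of the same handle by $\gamma^{\pm j}$, so $\rho(\gamma)^j=\pm1$.

In case (2), there are two simple loops, crossing exactly once, whose images in $\operatorname{PSL}_2(\C)$ do not commute. Suppose otherwise. Let $x,x'$ be the standard generators of one handle and $y$ a generator of another. A suitable product of $x'$ and $y^{\pm1}$ is a simple loop crossing $x$ once. The image of $x$ would then commute with those of $x'$ and $y$, and the whole image would be abelian. So take such a pair of loops, and let $\gamma$ bound the one-holed torus $Q$ that they fill. Then $\rho(\gamma)\neq\pm1$. Some $\tau_\gamma^j$, $j\geq1$, fixes $\rho$, and it acts on $\pi_1(Q)$ as conjugation by $\gamma^{\pm j}$. So $\rho(\gamma)^{2j}$ centralizes the non-abelian group $\rho(\pi_1(Q))$, and therefore equals $\pm1$.

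Let $G_0\subset G$ be the finite index subgroup fixing $\cO$ pointwise, and let $K_\rho\lhd G_0$ be the kernel of its action on $\cS_\rho$. By (F2) and Lemma \ref{lem_twist}, $K_\rho$ contains a nontrivial power of $\tau_\gamma$ for the curve just found.

List $\cO$ as $\rho_1,\dots,\rho_s$ with $s\geq2$, repeating a point if necessary, and let $\gamma_1,\dots,\gamma_s$ be the corresponding curves. By normality, each $\gamma_i$ may be replaced by a $G_0$-translate. In this way we make them pairwise crossing. Inductively, choose a curve $\delta$, separating in case (2), that crosses each of $\gamma_1,\dots,\gamma_i$, and apply to $\gamma_i$ a high power of $\tau_\delta$ lying in $G_0$. The result crosses $\gamma_1,\dots,\gamma_{i-1}$ by \cite[Proposition 3.4]{FM}.

Sufficiently high powers of the twists along pairwise crossing curves freely generate a free group \cite[Theorem 1.1]{Kob}. Choose such powers $t_i\in K_{\rho_i}$, generating a free group $F$. The normal subgroup $F\cap\bigcap_iK_{\rho_i}$ of $F$ contains the nontrivial commutator $[\cdots[[t_1,t_2],t_3],\dots,t_s]$. It is therefore a non-abelian free group, and it is contained in $K_\cO$. Its commutator subgroup is again non-abelian and free, and lies in $\ker\pi$ by \eqref{eq_kernel}.
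\end{proof}

\end{document}
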